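\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathbb M}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1:}\ \itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{flushleft}
\LARGE\bf On potential symmetries of arbitrary degree: The Burgers' and the
Calogero-Degasperis-Ibragimov-Shabat hierarchies
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract}:
We classify the potential symmetries of every degree for every member of the Burgers' and the Calogero-Degasperis-Ibragimov-Shabat (CDIS) hierarchies. Both hierarchies reduce to $q_t=\p_x^Nq$. We prove that the linear part of any potential symmetry is conjugate, by a fraction of the Weyl algebra, to a point symmetry of this equation. We also parametrise all systems of linear potentials that admit such a symmetry. The three suppositions of Euler and Euler are thereby settled: two hold, one of them after an index is corrected, and the third is false. For $N=2$ the result describes all potential symmetries of the heat equation.

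\section{Introduction}

Potential symmetries are point symmetries of auxiliary systems built from conservation laws \cite{BKR,KV}. Euler and Euler \cite{EE} repeated the potentialisation and defined potential symmetries of higher degree. They examined one second auxiliary system for the lowest members of the Burgers' and CDIS hierarchies, and found second-degree symmetries for the first members only. Their Suppositions 3.1 and 4.2 extend this finding to all members. Their Supposition 4.1 concerns the integrating factors of the potential CDIS hierarchy.

The closest further work is that of Popovych, Kunzinger and Ivanova \cite{PKI} on second-order equations. They related potential systems to Darboux transformations, classified the potential symmetries of the heat equation for {\it one} potential, and gave examples with any number of potentials. These results carry over to the Burgers' equation \cite{IPSV}. The description for several potentials was left open \cite{IP,PKI}, and equations of higher order were proposed as a further problem in \cite{BP}. For the CDIS hierarchy, Sergyeyev and Sanders \cite{SS} found all symmetries that involve the first potential only.

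Here we allow any member of either hierarchy, any number of potentials and any choice of conservation laws. The classification is Proposition 3.1, applied through Propositions 2.1 and 4.3. It shows that Supposition 3.1 holds, in every degree, for conservation laws without explicit dependence on $t$. If such dependence is allowed, exactly one family of conservation laws gives second-degree symmetries of the higher Burgers' equations (Proposition 3.2). We find the integrating factors of all orders for the potential CDIS hierarchy (Proposition 4.1). Finally, Supposition 4.2 fails for every $n>1$: any $k$ linear potentials produce a Heisenberg algebra of symmetries of dimension $2k+1$ (Proposition 4.2).

We use formal symmetries \cite{MSS} and the Darboux description of potentials from \cite{PKI}. The Weyl algebra is familiar from the local symmetries of the heat equation \cite{KP}. Step 2 in the proof of Proposition 3.1 adapts a standard normalisation of its ideals \cite{St,BW}. The facts that we need from these sources are proved below.

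{\it On the notation:} All functions are complex analytic, and we work near a generic point, shrinking the domain when necessary. $\K$ and $\M$ are the fields of meromorphic functions of $t$ and of $(x,t)$. We write $D=D_x$ and $q_j=D^jq$. A pseudo-differential operator $Y=\sum_{j\le d}y_jD^j$ has differential part $Y_+$, remainder $Y_-$ and formal adjoint $Y^\dagger$. The symbol $O(d)$ denotes an operator of order at most $d$, and $\hat E$ is the Euler operator with respect to $q$.

\section{Preliminaries and higher-degree potential symmetries}

Put
\begin{gather}
\sigma(\beta,q)=\sum_{j=0}^{N-1}(-1)^j(D^j\beta)\,q_{N-1-j},\qquad
\Theta=D_t+(-D_x)^N .
\end{gather}
On solutions of
\begin{gather}\label{lin}
q_t=q_N
\end{gather}
we have
\begin{gather}\label{green}
D_t(\beta q)-D_x\sigma(\beta,q)=(\Theta\beta)\,q .
\end{gather}
The $n$th member of the Burgers' hierarchy, $u_t=(D_x+u+u_xD_x^{-1})^nu_x$, has the first potential $v_x=u$. With $q=e^v$ and $u=q_x/q$, its first auxiliary system is (\ref{lin}) with $N=n+1$.

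The CDIS hierarchy starts with $u_t=u_{3x}+3u^2u_{xx}+9uu_x^2+3u^4u_x$ and has the first potential $v_x=u^2$. With $q=ue^v$ and $s=\frac12e^{2v}$, the first auxiliary system of its $n$th member is
\begin{gather}\label{cdis}
q_t=q_N,\qquad s_x=q^2,\qquad s_t=\sigma(q,q),\qquad N=2n+1 .
\end{gather}
We take this known linearisation \cite{PEE,EE,EE25} as the description of the hierarchy.

\begin{stm}{Definition 2.1}
An auxiliary system of degree $m$ arises from the first auxiliary system, with $r_1=v$, by adjoining successively
\begin{gather*}
r_{j,x}=\Phi_j^t,\qquad r_{j,t}=-\Phi_j^x,\qquad j=2,\dots,m .
\end{gather*}
Here $(\Phi^t_j,\Phi^x_j)$ is any conservation law of the preceding system whose current $\Phi^t_j$ is, on every open set, not a total $x$-derivative in that system. The system is autonomous if no $\Phi^t_j$ or $\Phi^x_j$ contains $t$ explicitly. A Lie point symmetry
\begin{gather*}
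Z=\xi\p_x+\tau\p_t+\eta\,\p_u+\eta_1\p_{r_1}+\dots+\eta_m\p_{r_m}
\end{gather*}
of the system is a potential symmetry of degree $m$ if one of $\xi,\tau,\eta,\eta_1,\dots,\eta_{m-1}$ depends on $r_m$.
\end{stm}

This includes the systems of \cite{EE}, which are autonomous. We regard an auxiliary system as an extension of (\ref{lin}) by potentials $z_1,\dots,z_l$ with $z_{a,x}=\Phi_a$. They are $r_2,\dots,r_m$ for the Burgers' hierarchy and $s,r_2,\dots,r_m$ for the CDIS hierarchy. Let $\cF_a$ be the field of functions of $x,t,z_1,\dots,z_a$ and finitely many $q_j$, and let $\cF=\cF_l$. The linearisation of $F\in\cF$ is defined recursively by
\begin{gather*}
F_*=\sum_j F_{q_j}D^j+\sum_a F_{z_a}z_{a*},\qquad z_{a*}=D^{-1}\Phi_{a*} .
\end{gather*}

\begin{stm}{Lemma 2.1}
Let $\delta$ be $D_t$ or an evolutionary symmetry of the system. Then
\begin{gather}\label{chain}
(D_xF)_*=DF_*,\qquad (\delta F)_*=\delta(F_*)+F_*(\delta q)_* ,
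\end{gather}
where $\delta(F_*)$ is taken coefficientwise. If $F_*=0$ then $F\in\M$. In particular, $D_xF=0$ implies $F\in\K$.
\end{stm}

\begin{pf}
In each identity the difference of the two sides obeys the chain rule in $F$, so it suffices to check the coordinates. The first identity then holds by definition. The difference $\Delta F$ in the second vanishes for $F=x,t,q$ and satisfies $\Delta(D_xF)=D\Delta F$. Hence it vanishes for all $q_j$ and, by induction, for all $z_a$.

Treat $x,t$ as parameters, and let $\Omega_a$ be the $\cF_a$-span of the $dq_j$ and $dz_1,\dots,dz_a$. Extend $dF\mapsto F_*$ linearly to a map $\theta\mapsto\theta_*$. We show that this map is injective on every $\Omega_a$, which is clear for $a=0$.

At the first $a$ where injectivity fails, $z_{a*}=\theta_*$ for some $\theta\in\Omega_{a-1}$, because $z_{a*}$ has coefficients in $\cF_{a-1}$. Then $d\Phi_a=D_x\theta$, and so $D_xd\theta=0$. Suppose that $d\theta\ne0$. Using a basis of forms whose images have distinct orders, write $d\theta=\theta_1\wedge\theta_2+\omega$, where $\theta_2\neq0$ and all factors in $\omega$ have lower order than $\theta_1$. Since $D_x$ raises the order by one, the term $D_x\theta_1\wedge\theta_2$ in $D_xd\theta$ cannot cancel. Hence $d\theta=0$, and $\theta=dh$ with $h\in\cF_{a-1}$. Then $\Phi_a-D_xh\in\M$, so $\Phi_a$ is a total derivative, contrary to Definition 2.1.
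\end{pf}

An {\it adjoint space} is a finite-dimensional complex space $V$ of solutions $\alpha(x,t)$ of $\Theta\alpha=0$. On a finite-dimensional $\Theta$-stable $\K$-subspace of $\M$, this equation is a linear system of ordinary differential equations in $t$. Such a subspace is therefore $\K V$ for a unique adjoint space $V$, and $\dim_\K\K V=\dim V$. In particular, a basis $\alpha_1,\dots,\alpha_k$ of $V$ has nonzero Wronskian in $x$.

Let $J_V$ be the monic differential operator of order $k$ with $\ker J_V^\dagger=\K V$. For any differential operator $J$,
\begin{gather}\label{parts}
(D^{-1}\beta J)_-=D^{-1}J^\dagger(\beta).
\end{gather}
It follows that
\begin{gather}\label{LV}
\cL_V:=\M[D]+\sum_{i=1}^k\M\,D^{-1}\alpha_i=\M[D]\,J_V^{-1},
\end{gather}
since (\ref{parts}) gives one inclusion and $\M[D]$ has codimension $k$ in both spaces. Also, $D^{-1}\beta\in\cL_V$ if and only if $\beta\in\K V$.

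The {\it linear potentials} $w_i=w_{\alpha_i}$ are defined by
\begin{gather}\label{w}
w_{i,x}=\alpha_iq,\qquad w_{i,t}=\sigma(\alpha_i,q),\qquad i=1,\dots,k,
\end{gather}
and $w_\alpha$ is extended linearly to all $\alpha\in V$. For $C\in\cL_V$, the function $Cq$ is obtained by reading $D^{-1}\alpha_iq$ as $w_i$.

\begin{stm}{Lemma 2.2}
Each auxiliary system has an adjoint space $V$, with $\dim V\le l$, such that for $\beta\in\M$ we have $\beta q\in D_x\cF$ if and only if $\beta\in\K V$. The potentials (\ref{w}) can be chosen in $\cF$. If $F_*$ has coefficients in $\M$, then $F_*\in\cL_V$ and $F-F_*q\in\M$.
\end{stm}

\begin{pf}
The $\cF$-span of all linearisations contains $\cF[D]$ with codimension $l$. If $\beta q=D_xh$ then $h_*=D^{-1}\beta$. So these $\beta$ form a $\K$-space of dimension at most $l$, which is $\Theta$-stable by (\ref{green}). If moreover $\Theta\beta=0$, then $D_th-\sigma(\beta,q)\in\K$, and this term can be absorbed in $h$.

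Let $F_*$ have coefficients in $\M$. By the same bound on the codimension, the module $(\M[D]+\M[D]F_*)/\M[D]$ is finite-dimensional over $\M$. Solving a linear system of ordinary differential equations in $x$, we obtain a basis annihilated by $D$, that is, a basis of classes $D^{-1}\beta$. Each such $D^{-1}\beta$ equals $h_*$, where $h$ is an $\M$-linear combination of the $q_j$ and the $D^jF$. By Lemma 2.1, $D_xh-\beta q\in\M$, so $\beta\in\K V$. Thus $F_*\in\cL_V$, and Lemma 2.1 applies to $F-F_*q$.
\end{pf}

Let $\nabla Y=D_t(Y)-[D^N,Y]$. For $Y=\sum y_jD^j$ with coefficients in $\cF$, the equation $\nabla Y=0$ reads
\begin{gather}\label{rec}
ND_xy_j=D_ty_{j+N-1}-\sum_{i=2}^N\binom Ni D_x^iy_{j+i-1}.
\end{gather}
By descending induction and Lemma 2.1, all $y_j$ lie in $\K[x]$ and the leading coefficient lies in $\K$. The solutions form a skew field $\cR$, which contains $D$ and
\begin{gather*}
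\Gamma=x+NtD^{N-1},\qquad [D,\Gamma]=1 .
\end{gather*}
The monomials $\Gamma^iD^j$ are a $\K$-basis of $\K[x][D]$, and $\nabla$ differentiates the coefficients in this basis. Hence the differential operators in $\cR$ form the Weyl algebra $\cA=\C\langle D,\Gamma\rangle$.

\begin{stm}{Definition 2.2}
An operator $Y\in\cR$ is $V$-admissible if
\begin{gather}\label{adm}
Y=\tau D^N+\xi D+O(0)\qquad\mbox{and}\qquad \cL_VY\subset\cL_V .
\end{gather}
\end{stm}

\begin{stm}{Proposition 2.1}
(a) Let $Z$ be a Lie point symmetry of an auxiliary system with adjoint space $V$. Then
\begin{gather}\label{char}
\xi q_x+\tau q_t-Zq=Yq+f,
\end{gather}
where $f(x,t)$ solves (\ref{lin}) and $Y$ satisfies Definition 2.2 with the same $\xi$ and $\tau$. We call $Y$ the operator of $Z$.

(b) Every $V$-admissible $Y$ is the operator of a point symmetry $Z_Y$ of the system (\ref{lin}), (\ref{w}). It is given by
\begin{gather}\label{ZY}
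Z_Y(Cq)=\bigl(\xi DC+\tau(C_t+CD^N)-CY\bigr)q,\qquad C\in\cL_V .
\end{gather}
\end{stm}

\begin{pf}
(a) Prolong $Z$, and let $\delta=\xi D_x+\tau D_t-Z$ be its evolutionary form. Then $D_t\delta q=D_x^N\delta q$, so $Y=(\delta q)_*$ lies in $\cR$ by (\ref{chain}). For $C\in\cL_V$, the operator $(\delta(Cq))_*=CY$ has coefficients in $\M$. Lemma 2.2 now gives $\cL_VY\subset\cL_V$ and (\ref{char}). Since $Yq$ solves (\ref{lin}), so does $f$.

Among $u,r_1,\dots,r_m$ choose a variable $z$ whose linearisation has the greatest order, say $d$. The linearisations of $\xi$, $\tau$ and $Zz$ are $O(d)$. Linearising $\delta z=\xi D_xz+\tau D_tz-Zz$ therefore gives
\begin{gather*}
z_*Y=\tau z_*D^N+\xi Dz_*+O(d).
\end{gather*}
If $\tau\ne0$, it is the leading coefficient of $Y$. So $\tau\in\K$ commutes with $z_*$, and $Y$ has the form in (\ref{adm}).

(b) Define a derivation by $\delta(Cq)=(CY)q$. It commutes with $D_x$. It also commutes with $D_t$, because $D_t(Cq)=(C_t+CD^N)q$ and $\nabla Y=0$. By (\ref{adm}), the operator in (\ref{ZY}) has order at most that of $C$. Hence $Z_Yq$ and $Z_Yw_i$ depend only on $x,t,q,w_1,\dots,w_k$.
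\end{pf}

\section{The Burgers' hierarchy}

Let $\cS_V$ be the first auxiliary system extended by (\ref{w}). By Lemma 2.2 and induction on $k$, it is an auxiliary system of degree $k+1$ with adjoint space $V$. Proposition 2.1 and Lemma 2.1 show that its point symmetries are exactly
\begin{gather}\label{allB}
Z_Y+f\p_q+\sum_ig_i\p_{w_i},
\end{gather}
where $Y$ is $V$-admissible and $(f,g_1,\dots,g_k)$ solves (\ref{lin}), (\ref{w}). These fields act on $u=q_x/q$ by prolongation. In any other auxiliary system, (\ref{char}) shows that the infinitesimals of $x,t,u,v$ are likewise determined by an admissible operator and a function $f$. It remains to find the admissible operators.

\subsection{Classification of the admissible operators}

Put
\begin{gather*}
\g=\langle 1,\,D,\,D^N,\,\Gamma D\rangle\quad (N\ge3),\qquad
\g=\langle 1,\,D,\,D^2,\,\Gamma D,\,\Gamma,\,\Gamma^2\rangle\quad (N=2).
\end{gather*}
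These are the operators of the familiar point symmetries of (\ref{lin}). For $0\ne P\in\cA$, let
\begin{gather*}
V^P=\{\alpha:\ \Theta\alpha=0,\ P^\dagger\alpha\in V\}.
\end{gather*}
Since $P^\dagger$ commutes with $\Theta$, the kernel of $(PJ_V)^\dagger$ is $\Theta$-stable and hence equals $\K V^P$. Therefore $V^P$ is an adjoint space, $P^\dagger V^P=V$, and
\begin{gather}\label{VP}
\cL_{V^P}=\cL_VP^{-1}.
\end{gather}
We write $0^P$ when $V=0$.

\begin{stm}{Proposition 3.1}
Let $N\ge2$ and let $V$ be an adjoint space. An operator $Y$ is $V$-admissible if and only if
\begin{gather}\label{main}
Y=p(\ell)^{-1}Q\,X\,Q^{-1}p(\ell),
\end{gather}
where $X\in\g$, $0\ne Q\in\cA$, $p$ is a nonzero polynomial, and some adjoint space $W$ satisfies
\begin{gather}\label{cond}
X^\dagger W\subset W,\qquad W^Q=V^{p(\ell)} .
\end{gather}
Here $\ell=D$ if $N\ge3$, and $\ell$ is a nonzero linear combination of $D$ and $\Gamma$ if $N=2$. Moreover $Y=X+O(0)$. If $N\ge3$, one triple $(p,Q,W)$ serves for all $V$-admissible operators.
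\end{stm}

For the proof we use the left $\cA$-module $I_V=\cR\cap\cL_V$, which contains $1$.

\begin{stm}{Lemma 3.1}
(a) There is a nonzero $P\in\cA$ with $I_VP\subset\cA$.

(b) For each $d$, the elements of $I_V$ of order at most $d$ form a finite-dimensional space over $\C$.

(c) Suppose that for every $j\ge1$ the module $I_V$ contains an operator with leading term $c(t)^jD^{jd}$. Then $c$ is a polynomial of degree at most $d/(N-1)$.
\end{stm}

\begin{pf}
Let $P=\sum_{j\le k}D^jb_j$, and write all operators with their coefficients on the right. The conditions $(CP)_-=0$ for $C\in I_V$ are then linear algebraic equations for the $b_j$, with coefficients in $\K[x]$. By (\ref{LV}) they have the nonzero solution $P=J_V$ over $\M$. Hence they have a nonzero solution over $\K[x]$.

The operators $P\in\K[x][D]$ with $I_VP\subset\M[D]$ thus form a nonzero $\K$-space. It is $\nabla$-stable, since $C\,\nabla P=\nabla(CP)$. Choose in it a nonzero element with the fewest monomials $\Gamma^iD^j$, and scale one coefficient to $1$. Then $\nabla P$ has fewer monomials and so vanishes. This proves (a).

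The leading term of $\Gamma^iD^j$ is $(Nt)^iD^{i(N-1)+j}$, and such terms cannot cancel. So the elements of $\cA$ of order at most $d$ form a finite-dimensional space, which gives (b). Furthermore, an element of $\cA$ of order $d$ has as leading coefficient a polynomial in $t$ of degree at most $d/(N-1)$.

Let $P$ have leading term $c_0(t)D^e$. In (c) it follows that $c^jc_0$ is a polynomial of degree at most $(jd+e)/(N-1)$ for every $j$. Thus $c$ is rational, has no finite poles, and obeys the stated bound.
\end{pf}

\noindent{\bf Proof of Proposition 3.1:}
Suppose that $X'=\tau D^N+\xi D+O(0)$ with $\tau\in\K$, and that $C\in\cR$. Since $[C,D^N]=-C_t$,
\begin{gather}\label{ord}
\operatorname{ord}\,[C,X']\le\operatorname{ord}C .
\end{gather}

Assume first (\ref{main}) and (\ref{cond}), and put $B=Q^{-1}p(\ell)$. Then $Y=B^{-1}XB$ lies in $\cR$, and $Y=X+O(0)$ by (\ref{ord}). By (\ref{VP}) we have $\cL_V=\cL_WB$, and by (\ref{parts})
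\begin{gather}\label{equiv}
\cL_VY\subset\cL_V\iff \cL_WX\subset\cL_W\iff X^\dagger W\subset W .
\end{gather}
So $Y$ is $V$-admissible. We prove the converse in three steps.

{\it Step 1: there is $X\in\g$ with $Y=X+O(0)$.}
Equation (\ref{rec}) with $j=1$ gives $\xi=\tau'x/N+\chi(t)$. All powers of $Y$ lie in $I_V$. By Lemma 3.1(c), $\tau$ is a polynomial of degree at most $N/(N-1)$. Hence some combination $X_0$ of $D^N$, $\Gamma D$ and, if $N=2$, $\Gamma^2$ satisfies $Y-X_0=\chi D+O(0)$.

The map
\begin{gather*}
C\mapsto CY-X_0C=C(Y-X_0)+[C,X_0]
\end{gather*}
preserves $I_V$. If $\chi\ne0$, then by (\ref{ord}) its $j$th iterate sends $1$ to an operator with leading term $\chi^jD^j$. So $\chi$ is a polynomial of degree at most $1/(N-1)$. Adding to $X_0$ a multiple of $D$ and, if $N=2$, of $\Gamma$, we obtain $X$. The map
\begin{gather}\label{T}
TC=CY-XC=C(Y-X)+[C,X]
\end{gather}
then preserves $I_V$ and does not raise the order.

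{\it Step 2: construction of $p$, $Q$ and $W$.}
If $N\ge3$, put $\ell=D$ and $\ell'=\Gamma$. If $N=2$, choose $\ell,\ell'\in\langle D,\Gamma\rangle$ with $[\ell,\ell']=1$ and $[X,\ell]\in\langle1,\ell\rangle$. This is possible because $\ad X$ has an eigenvector on $\langle1,D,\Gamma\rangle/\langle1\rangle$.

Write elements of $\cA$ as $\sum a_i(\ell)\ell'^{\,i}$, and let $\deg$ denote the degree in $\ell'$. It extends to the skew field of fractions of $\cA$, which contains $I_V$ by Lemma 3.1(a). In both cases $\ad X$ does not raise the degree of $\ell$ or of $\ell'$. Hence it raises the degree of no fraction.

Consider the elements of least degree in the left ideal $I_VP$. Each is determined by its leading coefficient in $\C[\ell]$, and these coefficients, together with zero, form an ideal of $\C[\ell]$. So the elements of least degree in $I_V$, together with zero, are $\C[\ell]B$ for some $B\ne0$.

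Divide $P$ by $BP$ with respect to $\ell'$ and clear denominators. This gives $p(\ell)P=QBP+R$ with $p\ne0$, $Q\in\cA$ and $\deg R<\deg BP$. Since $R\in I_VP$, it vanishes, and $B=Q^{-1}p(\ell)$.

Put $U=V^{p(\ell)}$. By (\ref{VP}), $Q^{-1}=Bp(\ell)^{-1}$ lies in $\cL_U$. Hence $\cL_{0^Q}\subset\cL_U$, that is, $0^Q\subset U$. So $W=Q^\dagger U$ satisfies $W^Q=U$. For $N\ge3$ this construction does not involve $Y$.

{\it Step 3: $B$ is an eigenvector of $T$.}
If $\deg(Y-X)>0$, then (\ref{T}) shows that the operators $T^j1$ have unbounded degree. But they have order at most zero, and so span a finite-dimensional space by Lemma 3.1(b). Therefore $\deg(Y-X)\le0$, and $T$ does not raise the degree.

It follows that $TB=c(\ell)B$ for some polynomial $c$. As $\ell$ has order one and $T$ does not raise the order, $c$ is constant. Thus $BY=(X+c)B$. Replacing $X$ by $X+c$ gives (\ref{main}), and (\ref{equiv}) gives $X^\dagger W\subset W$.
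\hfill$\Box$

\medskip\noindent
{\bf Remark:} Proposition 3.1 is constructive. On solutions of $\Theta\alpha=0$, the operator $X^\dagger$ acts as a first-order operator in $x$ and $t$. For non-constant $X$, its invariant spaces $W$ are spanned by Jordan chains of group-invariant solutions, which are found from linear ordinary differential equations. Choose $X$, $W$ and $p$, and then any $Q\ne0$ obeying the linear conditions $Q^\dagger 0^{p(\ell)}\subset W$. The spaces
\begin{gather*}
V=p(\ell)^\dagger\,W^Q
\end{gather*}
so obtained are exactly those for which $\cS_V$ has a symmetry with $(\xi,\tau)\neq(0,0)$. An admissible operator with $\xi=\tau=0$ is constant. Hence, for any $V$, the admissible operators form a space of dimension at most $4$ if $n\ge2$, and at most $6$ if $n=1$.

\subsection{Potential symmetries of the Burgers' hierarchy}

{\bf Case $n=1$:} The fields (\ref{allB}), with $Y$ given by (\ref{main}), describe the potential symmetries of the heat equation for an arbitrary tuple of characteristics. The two one-potential cases found in \cite{PKI} arise as follows.

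The data $W=0$, $p=1$, $Q=D$ give $V=\langle1\rangle$ and $Y=DXD^{-1}$ for every $X\in\g$. This is the case computed in \cite{EE}. The data $X=p(\ell)=\Gamma^2$, $Q=\Gamma D$, $W=\langle xt^{-3/2}e^{x^2/4t}\rangle$ give $V=\langle x\rangle$ and $Y=\Gamma^2+4t+2D^{-1}x$.

\medskip\noindent
{\bf Case $n\ge2$:} Here we have

\begin{stm}{Proposition 3.2}
Let $n\ge2$.

(a) In an autonomous auxiliary system of any degree, every point symmetry has its operator in $\g$. Hence the infinitesimals of $x,t,u,v$ are free of $r_2,\dots,r_m$, and Supposition 3.1 of \cite{EE} holds.

(b) If a second-degree potential symmetry exists, then, up to a constant factor and a total derivative,
\begin{gather*}
\Phi_2^t=e^{v-\lambda x-\lambda^Nt},\qquad 0\ne\lambda\in\C .
\end{gather*}
Conversely, the system with $w_x=e^{v-\lambda x-\lambda^Nt}$ admits
\begin{gather}\label{Zl}
x\p_x+Nt\p_t-\bigl(u+\lambda-\lambda(u-\lambda)\theta\bigr)\p_u-(1+\lambda\theta)\p_v
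-(\lambda x+N\lambda^Nt)w\p_w,
\end{gather}
where $\theta=we^{\lambda x+\lambda^Nt-v}$.

(c) Potential symmetries of every degree exist.
\end{stm}

\begin{pf}
(a) Let $V_a$ be the adjoint space of the subsystem with potentials $z_1,\dots,z_a$, and let $\alpha\in V_a$. The function $\p w_\alpha/\p z_a$ is annihilated by $D_x$ and $D_t$, so it is constant. Hence the partial derivative $\p w_\alpha/\p t$ lies in $\cF_{a-1}$. By autonomy its total $x$-derivative is $\alpha_tq$, so $\alpha_t\in V_{a-1}$.

Thus $\p_t^l$ annihilates $V$, and so does $\p_x^{Nl}$. By (\ref{VP}), $I_V\subset\cA D^{-Nl}$. The least degree in $I_V$ is then zero. So the operator $B$ of Step 2 is a Laurent polynomial in $D$, and $1\in\C[D]B$. Consequently $B$ is a multiple of some $D^{-j}$, and $Y=D^jXD^{-j}\in\g$.

For the first auxiliary system, the elements of $\g$ and the functions $f$ give $\p_v$, $\p_x$, $\p_t$, the scaling and the superposition symmetries. This is the list in Supposition 3.1.

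(b) A second-degree symmetry has $Y\notin\g$. If $Y$ were a differential operator, then $Y-X\in\cA$ would be constant. Since $\dim V\le1$, it follows that $V=\langle\alpha\rangle$ and
\begin{gather*}
Y=X+c(t)+gD^{-1}\alpha,\qquad g\ne0 .
\end{gather*}
The coefficients $g\alpha$ and $g\alpha_x$ lie in $\K[x]$. So $a=\alpha_x/\alpha$ is rational in $x$, and it satisfies
\begin{gather*}
a_t=(-1)^{N+1}\p_x\bigl((\p_x+a)^N1\bigr).
\end{gather*}
If $a$ grew like $x^d$ with $d\ge1$, the right side would grow like $x^{Nd-1}$. This is impossible, as $Nd-1>d$ for $N\ge3$. So $a$ is bounded as $x\to\infty$, the right side decays at least like $x^{-2}$, and $a$ tends to a constant $-\lambda$.

Let $G_x=g\alpha$. Then $D^{-1}\alpha gD^{-1}\alpha=GD^{-1}\alpha-D^{-1}G\alpha$. The condition $D^{-1}\alpha Y\in\cL_V$ therefore says that $X^\dagger\alpha-G\alpha\in\K\alpha$. Dividing by $\alpha$ and differentiating in $x$, we obtain
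\begin{gather*}
g\alpha=-\tau a_t-(\xi a)_x .
\end{gather*}
The right side tends to $\lambda\xi_x$, and the left side is a nonzero polynomial in $x$. Thus $g\alpha=\lambda\xi_x\ne0$. Then $a=g\alpha_x/(g\alpha)$ is a polynomial, so $a=-\lambda$, and $\alpha$ is a multiple of $e^{-\lambda x-\lambda^Nt}$.

As in (a), $w_\alpha$ is a constant multiple of $r_2$ plus an element of $\cF_0$, and the multiple is nonzero because $\hat E(\alpha q)\ne0$. This gives the stated current. The converse is the case $k=1$ of (c), for which (\ref{ZY}) yields (\ref{Zl}).

(c) Take $W=0$, $p=1$, $X=\Gamma D$ and $Q=\prod_{i=1}^k(D-\lambda_i)$ with distinct $\lambda_i\ne0$. Then $V$ is spanned by the functions $e^{-\lambda_ix-\lambda_i^Nt}$, and
\begin{gather*}
Y=\Gamma D+k+\sum_i\lambda_i(D-\lambda_i)^{-1},\qquad
Z_Yv=-k-\sum_i\lambda_iw_ie^{\lambda_ix+\lambda_i^Nt-v}.
\end{gather*}
So $Z_Y$ has degree $k+1$.
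\end{pf}

\section{The Calogero-Degasperis-Ibragimov-Shabat hierarchy}

Now $N=2n+1$. The adjoint equation coincides with (\ref{lin}), the form $\sigma$ is symmetric, and $X+X^\dagger$ is constant for every $X\in\g$.

We shall use the following observation. Suppose that all $\Phi_a$ lie in $\cF_0$, so that each $\p/\p z_a$ commutes with $D_x$. If $D_xh\in\cF_0$, then $h_{z_a}\in\K$ by Lemma 2.1, and hence
\begin{gather}\label{euler}
\hat E(D_xh)=\sum_ah_{z_a}\hat E\Phi_a .
\end{gather}
For instance, (\ref{euler}) shows that the adjoint space of (\ref{cdis}) is zero.

\subsection{Integrating factors and nonlocal conservation laws}

The local conservation laws of linear evolution equations are at most quadratic \cite{PS}. We show that the potential $s$ adds no new ones.

\begin{stm}{Proposition 4.1}
The integrating factors, of any order, of the first potential equation of the $n$th CDIS equation are exactly
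\begin{gather}\label{Lam}
\Lambda=e^{2v}D_x\left(\frac{Kq+\alpha}{q}\right),\qquad q=e^vv_x^{1/2},
\end{gather}
where $K=K^\dagger\in\cA$ and $\alpha(x,t)$ solves (\ref{lin}). The conserved currents are $qKq+2\alpha q$, up to total derivatives.
\end{stm}

\begin{pf}
Write the potential equation as $s_t=\sigma(q,q)$ with $q=s_x^{1/2}$. Its integrating factors are $\gamma=e^{-2v}\Lambda$. The linearisation of its right side with respect to $s$ is $HD$, where $H=\sigma(q,q)_*\circ(2q)^{-1}$. From $D_x\sigma(q,q)=2qq_N$ we get
\begin{gather*}
DH=qD^Nq^{-1}+q_N/q,\qquad H^\dagger D=q^{-1}D^Nq-q_N/q .
\end{gather*}
An integrating factor satisfies $D_t\gamma=D_xH^\dagger\gamma$ and has a self-adjoint linearisation \cite{Olver}. Define $r$ by $r_x=\gamma$ and $r_t=H^\dagger\gamma$. The formula for $H^\dagger D$ shows that $qr$ solves (\ref{lin}).

If $\gamma$ were not a total derivative, then $r$ would be a second potential, and $(qr)_*\in\cR$ by (\ref{chain}). But the coefficient of $D^0$ in $(qr)_*$ is $r$ plus a function free of $r$, so it does not lie in $\K[x]$. Hence $r$ can be chosen in $\cF_1$. Lemma 2.2 with $V=0$ gives $qr=Kq+\alpha$, where $K\in\cA$ and $\alpha$ solves (\ref{lin}).

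The linearisation of $\gamma=D_xr$ with respect to $s$ is $\frac12D(q^{-1}Kq^{-1}-rq^{-2})D$. It is self-adjoint exactly when $K=K^\dagger$. Conversely, for such $K$ the current $qKq+2\alpha q$ is conserved by (\ref{green}), and its variational derivative with respect to $s$ is $-\gamma$.
\end{pf}

A constant $K$ contributes nothing to (\ref{Lam}), and any other $K$ gives an integrating factor of order at least three. Those of second order are therefore given by
\begin{gather*}
-2\Lambda=\alpha e^vv_x^{-3/2}v_{xx}+2\alpha e^vv_x^{1/2}-2\alpha_xe^vv_x^{-1/2}.
\end{gather*}
They are free of $t$ exactly when $\alpha=a(x)$ with $d^{2n+1}a/dx^{2n+1}=0$. This proves Supposition 4.1 of \cite{EE}, in which the order $n$ of the derivative must be replaced by $2n+1$.

\subsection{Potential symmetries of the CDIS hierarchy}

Let $\cS'_V$ be the system (\ref{cdis}), (\ref{w}). By (\ref{euler}) and induction on $k$, it is an auxiliary system of degree $k+1$ with adjoint space $V$. Choose functions $\omega_{ij}(x,t)=\omega_{ji}(x,t)$ with $\p_x\omega_{ij}=\alpha_i\alpha_j$ and $\p_t\omega_{ij}=\sigma(\alpha_i,\alpha_j)$.

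\begin{stm}{Proposition 4.2}
For every $n\ge1$ and every $V$, the Lie point symmetries of $\cS'_V$ are spanned by
\begin{gather}\label{heis}
\p_s,\qquad \p_{w_i},\qquad Z_i=\alpha_i\p_q+2w_i\p_s+\sum_j\omega_{ij}\p_{w_j},
\qquad i=1,\dots,k,\\
\label{ZX}
\xi\p_x+\tau\p_t-\kappa q\p_q+(\xi_x-2\kappa)s\p_s-\sum_iw_{X^\dagger\alpha_i}\p_{w_i},
\end{gather}
where $X=\tau D^N+\xi D+\kappa$ runs through the elements of $\g$ with $X^\dagger V\subset V$. The fields (\ref{heis}) span a Heisenberg algebra of dimension $2k+1$, and $Z_k$ is a potential symmetry of degree $k+1$.
\end{stm}

\begin{pf}
Since $\sigma$ is bilinear and symmetric, the transformation
\begin{gather*}
q\mapsto q+\epsilon\alpha_i,\qquad s\mapsto s+2\epsilon w_i+\epsilon^2\omega_{ii},\qquad
w_j\mapsto w_j+\epsilon\omega_{ij}
\end{gather*}
maps solutions to solutions. Its generator is $Z_i$. The only nonzero brackets among the fields (\ref{heis}) are $[\p_{w_i},Z_i]=2\p_s$. The fields (\ref{ZX}) are the translations and scalings of (\ref{cdis}), extended to the $w_i$ by (\ref{ZY}).

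Conversely, let $Z$ be a point symmetry, with $\delta q=Yq+f$ and $Y_-=\sum g_iD^{-1}\alpha_i$. The function $h=\delta s$ satisfies $D_xh=2q(Yq+f)$ and $D_th=2\sigma(q,Yq+f)$. Hence $h_s=c$ is constant and $D_xh_{w_i}=2g_iq$. By Lemma 2.2,
\begin{gather*}
g_i=\sum_jc_{ij}\alpha_j,\qquad h_{w_i}=2\sum_jc_{ij}w_j+e_i,\qquad c_{ij},e_i\in\K .
\end{gather*}
Equality of mixed derivatives gives $c_{ij}=c_{ji}$, so $Y_-^\dagger=-Y_-$. Moreover $h=cs+\sum c_{ij}w_iw_j+\sum e_iw_i+h_0$ with $h_0\in\cF_0$, and therefore
\begin{gather*}
2qY_+q+2fq=cq^2+\sum_ie_i\alpha_iq+D_xh_0 .
\end{gather*}
Applying $\hat E$, we find $Y_++Y_+^\dagger=c$ and $f\in\K V$. Thus $Y+Y^\dagger=c$ and, as $f$ solves (\ref{lin}), $f\in V$.

By Proposition 3.1, $Y=CXC^{-1}$, where $C=p(\ell)^{-1}Q$ lies in $I_W$. Since $Y+Y^\dagger$ and $X+X^\dagger$ are constants,
\begin{gather*}
[X,C^\dagger C]=\nu\,C^\dagger C\qquad\mbox{for some }\nu\in\C .
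\end{gather*}
The derivation $\ad X$ commutes with $\dagger$, preserves $I_W$, and does not raise the order. By Lemma 3.1(b),
\begin{gather*}
C(\epsilon)=e^{\epsilon\ad X}C=\sum_{\mu,j}\epsilon^je^{\mu\epsilon}C_{\mu j}
\end{gather*}
is a finite sum, and $C(\epsilon)^\dagger C(\epsilon)=e^{\nu\epsilon}C^\dagger C$.

Order the terms lexicographically by $(\operatorname{Re}\mu,\operatorname{Im}\mu,j)$. The highest and the lowest nonzero terms each contribute $\epsilon^{2j}e^{2\mu\epsilon}C_{\mu j}^\dagger C_{\mu j}\neq0$ to the product, and these contributions cannot cancel. So there is only one term, and it has $j=0$. This means that $[X,C]=\mu C$. Hence $Y=X-\mu\in\g$, and $Y^\dagger V\subset V$ by (\ref{parts}).

After subtracting from $Z$ a field (\ref{ZX}) and a combination of the $Z_i$, we may assume that $\xi=\tau=\delta q=0$. Then $\delta s$ and the $\delta w_i$ are constants.
\end{pf}

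In the original variables,
\begin{gather*}
Z_i=\bigl(\alpha_ie^{-v}-2uw_ie^{-2v}\bigr)\p_u+2w_ie^{-2v}\p_v+\sum_j\omega_{ij}\p_{w_j}.
\end{gather*}
For $V=\langle1\rangle$ and $\omega_{11}=x$, the field $\frac12Z_1$ is the second-degree symmetry that \cite{EE} lists for $n=1$. It is admitted for {\it every} $n$. So the list given there for $n=2$ is incomplete, and the non-existence claim of Supposition 4.2 is false for all $n>1$. The case $V=0$ confirms the first-degree generators of that supposition, with $2n+1$ in place of $n$.

It remains to consider systems with further nonlinear potentials.

\begin{stm}{Proposition 4.3}
(a) Let the second potential have the current $qKq+2\alpha q$, up to a total derivative. If $K$ is not constant, there is no second-degree potential symmetry. If $K$ is constant, the current is equivalent to $2\alpha q$, which is covered by Proposition 4.2.

(b) The operators of the point symmetries of all auxiliary systems of the $n$th CDIS equation are exactly the operators (\ref{main}) that satisfy (\ref{cond}) for some $V$, with $N=2n+1$.
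\end{stm}

\begin{pf}
(a) Replacing $z_2$ by $z_2$ plus an element of $\cF_1$ changes neither $\cF$ nor the dependence of a function on $z_2$. So in computing with $\delta$ we may take $\Phi_2=qKq+2\alpha q$.

If $K$ is not constant, (\ref{euler}) shows that $V=0$. Then $Y$ is a differential operator, so $Y\in\g$. For $h=\delta s$, formula (\ref{euler}) gives
\begin{gather*}
(Y+Y^\dagger)q+f=h_sq+h_{z_2}(Kq+\alpha).
\end{gather*}
Since $K$ has positive order, $h_{z_2}=0$. Thus $\xi$, $\tau$, $Zq$ and $Zs$ are free of $z_2$.

(b) Propositions 2.1 and 3.1 give one inclusion. For the other, let $Y$ be $V$-admissible, and take $X=\tau D^N+\xi D+\kappa$ and $T$ as in (\ref{T}). Let $\mathcal U$ be the space of functions $Cq$ with $C\in I_V$ of order at most zero. It is finite-dimensional and contains $q$. Its elements solve (\ref{lin}) and depend only on $x,t,q$ and the $w_i$. By (\ref{ZY}) we have $Z_Y(Cq)=-(TC+\kappa C)q$, so $Z_Y\mathcal U\subset\mathcal U$.

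For $F,G\in\mathcal U$, the horizontal form $\rho(F,G)=FG\,dx+\sigma(F,G)\,dt$ is closed. Since $Z_Y$ acts on $(x,t)$ by a translation and a scaling, the Lie derivative of this form along $Z_Y$ is
\begin{gather*}
\rho(Z_YF,G)+\rho(F,Z_YG)+\xi_x\,\rho(F,G).
\end{gather*}
So these forms span a finite-dimensional $Z_Y$-stable space. Any exact member is $dh$ with $h=h(x,t,w_1,\dots,w_k)$, because its current contains no derivative of $q$. In particular, $\rho_1=\rho(q,q)$ is not exact.

Complete $\rho_1$ to a basis $\rho_1,\rho_2,\dots$ modulo the exact members, and introduce potentials $s_1=s,s_2,\dots$ by $ds_a=\rho_a$. No $\rho_a$ becomes exact when the earlier $s_b$ are adjoined: if $\rho_a=dh$, then each $\p h/\p s_b$ is constant by Lemma 2.1, which contradicts the choice of basis. Hence $s,w_1,\dots,w_k,s_2,\dots$ define an auxiliary system of the CDIS equation.

The Lie derivative of $\rho_a$ has the form $\sum_bc_{ab}\rho_b+dh_a(x,t,w)$ with constant $c_{ab}$. Setting $Zs_a=\sum_bc_{ab}s_b+h_a$ extends $Z_Y$ to a point symmetry of this system, with operator $Y$.
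\end{pf}

\section{Concluding remarks}

For both hierarchies, the operator of every potential symmetry is a conjugate (\ref{main}) of a point symmetry of the linear equation, and every operator allowed by Proposition 3.1 occurs. With linear potentials we have obtained the full symmetry algebras, for all $n$ and all degrees. The special role of the first member, observed in \cite{EE}, is a property of the autonomous systems of the Burgers' hierarchy. It disappears when explicit dependence on $t$ is allowed, and it is absent from the CDIS hierarchy.

The results are local and concern analytic systems. The parametrisation in Proposition 3.1 is not one-to-one. For a prescribed system with further nonlinear potentials, or with currents modified by total derivatives, one must still check which pairs $(Y,f)$ extend to point symmetries of that particular system.

\end{document}
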